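\documentclass[conference]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\E}{\mathbb{E}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}

\begin{document}

\title{Classification of graph connectedness via $\Theta(\sqrt n)$ copies of a graph state}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how many copies of a graph state a quantum neural network needs to classify every graph on $n$ nodes by connectedness. For error probability $\delta$ the answer is $\Theta(\sqrt n+\log(1/\delta))$, where earlier methods give $O(n)$ at constant error. The bound is attained by a permutation-invariant classifier with a circuit of depth two and polynomial-time post-processing, which also returns the connected components. With at most $(1-\varepsilon)\sqrt{2n}$ copies, every network has an exponentially small advantage on a family of edge cases that differ by a single bridge, whatever its ansatz or training. This answers a question of Jones and Montanaro.
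\end{abstract}

\begin{IEEEkeywords}
quantum machine learning, graph states, connectedness, Bell sampling, copy complexity, edge case analysis
\end{IEEEkeywords}

\section{Introduction}

A high validation accuracy says little about which rule a neural network has learned. A simpler surrogate may agree with the intended rule on nearly all samples. Hand-picked inputs can expose such a surrogate, but they leave two things open: whether the network is right on the remaining inputs, and whether any other network could repair its mistakes.

Graph connectedness is a task for which both questions can be studied rigorously. Mansky et al.~\cite{mansky} train three quantum neural networks on eight-node graph states and evaluate them on seven special graphs. Their results refute the hypothesis that the networks only count edges. Each network also misclassifies at least two of the seven graphs. The authors suggest that the embedding plays a part, because it places similar graphs close together.

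In this work, we extend the analysis to all graphs and all networks that use this embedding. The deciding resource is the number of copies of the embedded state. About $\sqrt n$ copies suffice for a fixed symmetric circuit to classify every graph. Below that order, no choice of circuit or parameters gives a usable signal on a specific family of edge cases. All results are proved, and no simulations are used.

\section{Related work}

Connectedness of graph states serves as a benchmark for permutation-equivariant networks \cite{schatzki,mansky}. A guarantee for all graphs follows from learning the whole state, which takes $\Theta(n)$ copies \cite{zhao,montanaro,chang}. Fewer copies are enough for restricted classes, such as graphs of bounded degree \cite{shao}. The connectivity algorithm of \cite{constant} uses a different, non-unitary encoding.

A graph is disconnected exactly when its state is a product across some cut. For general states at constant distance from the alternative, $O(n)$ copies suffice to detect such a cut \cite{hlm} and to locate it efficiently \cite{bgw,hec}. Jones and Montanaro \cite{jm} prove that general states require $\Omega(n/\log n)$ copies. They leave open whether the promise of a graph state allows fewer. We show that it does, and find the exact order.

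The closest algorithm is that of Hinsche, Eisert and Carrasco \cite{hec}, in which each Bell sample gives one linear equation for the cut. We obtain an equation from each \emph{pair} of samples. This rests on the known relation between stabilizer entanglement and commutation matrices \cite{fattal}, and it resembles the quadratic growth of squares of random codes \cite{squares}. The pair equations can be highly dependent. Handling this in the worst case, through Lemma~\ref{lem:classes}, is the main new step. Our lower bound adapts the hidden-cut comparison of \cite{jm}. It replaces permutations of the copies by binary orthogonal matrices, a symmetry known from the theory of the Clifford group \cite{gnw}.

\section{Methods}

\paragraph{Hypothesis}
Let $G$ be a simple graph on $V=\{1,\dots,n\}$ with adjacency matrix $A$ over $\F$. Its graph state is
\[
\ket G=2^{-n/2}\sum_{x\in\F^n}(-1)^{q(x)}\ket x,\qquad q(x)=\sum_{ij\in E}x_ix_j .
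\]
The embedding of \cite{mansky} ends with a further layer of Hadamard gates, which we absorb into the network.

A \emph{$t$-copy network} is any quantum procedure that receives $\ket G^{\otimes t}$ and returns a number in $[-1,1]$. Its \emph{score} is the expected output,
\[
f(G)=\bra G^{\otimes t}O\ket G^{\otimes t},\qquad -I\le O\le I .
\]
The circuits of \cite{mansky} have $t=1$. The definition allows any depth, ancillas and adaptive measurements, and it includes running a circuit for $t$ shots. A classifier outputs $+1$ for connected and $-1$ for disconnected. Logarithms are to base two.

The hypothesis to be examined is that a network which is reliable on all graphs needs about as many copies as learning the graph. The following theorem refutes it.

\begin{theorem}\label{thm:main}
Let $n\ge2$ and $0<\delta\le1/3$. The least number of copies with which every graph on $n$ nodes can be classified with error probability at most $\delta$ is
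\[
\Theta\big(\sqrt n+\log(1/\delta)\big).
\]
\end{theorem}

The upper bound is Theorem~\ref{thm:upper} below. The lower bound is proved in Section~\ref{sec:edge}.

\paragraph{Data}
We make no assumption on the graph. A set $S\subseteq V$ is identified with its indicator vector $s\in\F^n$, and its \emph{cut rank} is
\[
r(S)=\rk A[S,V\setminus S].
\]
This function is symmetric under complements and submodular \cite{oum}. It equals the entanglement entropy of $\ket G$ across the cut \cite{hein}, and it vanishes exactly on unions of components. The matrix $A[S,V\setminus S]$ has one diagonal block for each component $Z$, so
\begin{equation}\label{eq:add}
r(S)=\sum_Z r(S\cap Z).
\end{equation}

\paragraph{Quantum circuit}
The circuit is Bell sampling \cite{zhao,montanaro}. Take two copies. At each node, apply a CNOT from the first copy to the second, and then a Hadamard gate on the first. Since $q(y)+q(y+x)=q(x)+y^TAx$, the result is
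\[
2^{-n/2}\sum_x(-1)^{q(x)}\ket{Ax}\ket x .
\]
A measurement returns a uniformly random $x$ together with $Ax$. A \emph{batch} of $k$ samples uses $2k$ copies and gives a uniform matrix $X\in\F^{n\times k}$ together with $AX$.

Let $D_s$ be the diagonal matrix with diagonal $s$. The matrix $A_s=D_sA+AD_s$ is the adjacency matrix of the edges that cross the cut. Its compression
\begin{equation}\label{eq:M}
M_s=X^TA_sX=X^TD_s(AX)+(AX)^TD_sX
\end{equation}
is linear in $s$ and can be computed from the batch. It is zero whenever $r(s)=0$.

\begin{lemma}\label{lem:sample}
Fix $s$ and draw a batch of $k$ samples.
\begin{enumerate}
\item[(a)] $\Pr[\rk M_s\ne2r(s)]\le2^{2r(s)-k}$.
\item[(b)] If $r(s)\ge h\ge1$, then $\Pr[M_s=0]\le3\cdot2^{h(h+1)/2-hk}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $r=r(s)$. A rank factorization of the cut matrix gives $A_s=F_1F_2^T+F_2F_1^T$. Here $F_1$ and $F_2$ are $n\times r$ matrices of rank $r$, supported on the rows in $S$ and $V\setminus S$ respectively. Their $2r$ columns are linearly independent. Hence $Y_1=X^TF_1$ and $Y_2=X^TF_2$ are independent uniform $k\times r$ matrices, and
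\[
M_s=Y_1Y_2^T+Y_2Y_1^T .
\]
If $[Y_1\ Y_2]$ has rank $2r$, so does $M_s$. A union bound over the nonzero combinations of its columns proves (a).

For (b), condition on $Y_1$ and on all but the first $h$ columns of $Y_2$. Then $M_s=0$ is a linear system in those $h$ columns, with at most as many solutions as its homogeneous version. It therefore suffices to treat $r=h$.

In that case $M_s=0$ says that the $k$ rows of $[Y_1\ Y_2]$ are pairwise orthogonal for the standard symplectic form on $\F^{2h}$. They then lie in a common Lagrangian subspace. There are $\prod_{j=1}^h(2^j+1)<3\cdot2^{h(h+1)/2}$ such subspaces, and each contains all rows with probability $2^{-hk}$.
\end{proof}

\paragraph{Surviving cuts}
The space $K=\{s:M_s=0\}$ contains the indicator of every component. By Lemma~\ref{lem:sample}(b), a batch of order $\sqrt n$ removes all cuts of rank at least of order $\sqrt n$. Many cuts of lower rank can survive. For the complete graph, $K$ contains the kernel of $X^T$ and so has dimension at least $n-k$. We next show that the survivors have a useful structure.

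Let $s^1,\dots,s^d$ be a basis of $K$ in reduced row echelon form, with pivots $p_1,\dots,p_d$. Define
\[
I(v)=\{j:s^j_v=1\},\qquad C_j=\{v:I(v)=\{j\}\}.
\]
The \emph{classes} $C_j$ are disjoint and $p_j\in C_j$. They need not cover $V$. Every vector of $K$ is constant on each class, so each class lies within one component. For a component $Z$, let $J_Z=\{j:C_j\subseteq Z\}$. Comparing entries at the pivots gives
\begin{equation}\label{eq:comp}
1_Z=\sum_{j\in J_Z}s^j .
\end{equation}
For $J\subseteq\{1,\dots,d\}$ write $C_J=\bigcup_{j\in J}C_j$ and $\varphi(J)=r(C_J)$. The set $C_J$ need not belong to $K$, but its cut rank is still controlled.

\begin{lemma}\label{lem:classes}
If $r(s)\le h$ for all $s\in K$, then $\varphi(J)\le6h$ for every $J$.
\end{lemma}

\begin{proof}
Summing \eqref{eq:comp} over the components shows that $\sum_js^j$ is the all-ones vector. Thus $|I(v)|$ is odd for every node $v$.

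Draw $s=\sum_j\xi_js^j\in K$ with independent bits $\xi_j$. Let $\Pr[\xi_j=1]$ be $1/4$ for $j\in J$ and $1/2$ otherwise. Then
\[
\pi_v:=\Pr[s_v=1]=
\begin{cases}
\frac12\big(1-2^{-|I(v)|}\big)&\text{if }I(v)\subseteq J,\\
\frac12&\text{otherwise.}
\end{cases}
\]
So $\pi_v=1/4$ on $C_J$, and $\pi_v\ge7/16$ outside $C_J$.

The Lov\'asz extension
\[
\hat r(\pi)=\int_0^1r(\{v:\pi_v>\theta\})\,d\theta
\]
of a submodular function is convex on $[0,1]^n$ and agrees with $r$ on indicator vectors \cite{lovasz}. Jensen's inequality gives $\hat r(\pi)\le\E\,r(s)\le h$. The integrand is nonnegative, and for $1/4<\theta<7/16$ it equals $r(V\setminus C_J)=\varphi(J)$. Hence $\frac3{16}\varphi(J)\le h$.
\end{proof}

\paragraph{Merging}
The values of $\varphi$ are now small enough to be measured with Lemma~\ref{lem:sample}(a). We use them to group the classes, in a variant of the usual decomposition of a submodular function into direct summands \cite{cunningham}.

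\begin{lemma}\label{lem:merge}
A deterministic polynomial-time procedure with at most $d(d+1)$ evaluations of $\varphi$ finds a partition $\mathcal P$ of $\{1,\dots,d\}$ such that each block lies in one set $J_Z$ and
\[
\sum_{B\in\mathcal P}\varphi(B)=\varphi(\{1,\dots,d\}).
\]
\end{lemma}

\begin{proof}
Start from the empty partition and insert $j=1,\dots,d$ in turn. Suppose that $\mathcal P$ has both properties for $\{1,\dots,j-1\}$. Since $\varphi$ is subadditive, it is then additive on every subfamily $\mathcal Q\subseteq\mathcal P$. Put
\[
\Delta(\mathcal Q)=\varphi\Big(\{j\}\cup\bigcup\mathcal Q\Big)-\varphi\Big(\bigcup\mathcal Q\Big).
\]
Begin with $\mathcal Q=\mathcal P$. Visit each block once, and delete it from $\mathcal Q$ if this leaves $\Delta(\mathcal Q)$ unchanged. Finally merge $j$ and the blocks left in $\mathcal Q$ into one block $B'$. This takes at most $2j$ evaluations.

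By \eqref{eq:add}, $\Delta$ depends only on the blocks in the component of $C_j$. All other blocks are deleted, so $B'$ lies in one set $J_Z$. Moreover $\Delta(\mathcal Q)=\Delta(\mathcal P)$, and therefore
\begin{align*}
\varphi(\{1,\dots,j\})&=\sum_{B\in\mathcal P}\varphi(B)+\Delta(\mathcal Q)\\
&=\sum_{B\in\mathcal P\setminus\mathcal Q}\varphi(B)+\varphi(B').\qedhere
\end{align*}
\end{proof}

\paragraph{Classification results}
Set $h=\lceil\sqrt n/4\rceil$ and draw two independent batches of sizes
\begin{align*}
k_1&=\big\lceil n/h+(h+1)/2+\log(6/\delta)\big\rceil,\\
k_2&=12h+\big\lceil\log\big(2(n+1)^2/\delta\big)\big\rceil .
\end{align*}
Write $M_s$ and $M'_s$ for their matrices \eqref{eq:M}. The classifier has four steps.
\begin{enumerate}
\item Compute $K=\{s:M_s=0\}$, its reduced basis and its classes.
\item Run the procedure of Lemma~\ref{lem:merge}, using $\frac12\rk M'_{C_J}$ in place of $\varphi(J)$.
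\item Let $K'$ be the span of the vectors $u_B=\sum_{j\in B}s^j$ for $B\in\mathcal P$. Compute $K''=\{s\in K':M'_s=0\}$.
\item Group two nodes together if all vectors of $K''$ agree on them. Report ``connected'' if there is one group.
\end{enumerate}

\begin{theorem}\label{thm:upper}
The classifier uses at most $15\sqrt n+4\log(1/\delta)+O(1)$ copies and runs in time polynomial in $n$ and $\log(1/\delta)$. For every graph, it returns the connected components with probability at least $1-\delta$.
\end{theorem}

\begin{proof}
The number of copies is
\[
2(k_1+k_2)\le14.25\sqrt n+4\log(n+1)+4\log(1/\delta)+O(1),
\]
which is within the stated bound. The post-processing consists of polynomially many Gaussian eliminations.

By Lemma~\ref{lem:sample}(b), the probability that $K$ contains a cut of rank at least $h$ is at most
\[
2^n\cdot3\cdot2^{h(h+1)/2-hk_1}\le\delta/2 .
\]
Fix a first batch for which this does not happen. By Lemma~\ref{lem:classes}, $\varphi\le6h$ everywhere.

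Consider the \emph{ideal run} of step 2, which uses the true values of $\varphi$. Its queries, its partition $\mathcal P$ and its space $K'$ do not depend on the second batch. It makes at most $n(n+1)$ queries. By Lemma~\ref{lem:sample}(a), the second batch answers each of them wrongly with probability at most $2^{12h-k_2}$. If it answers all of them correctly, the actual run equals the ideal run.

In the ideal run each $J_Z$ is a union of blocks. By \eqref{eq:comp}, $K'$ contains every component indicator. If a block has $\varphi(B)=0$, then $C_B$ is a nonempty union of components that lies within one component $Z$. Thus $C_B=Z$, $B=J_Z$ and $u_B=1_Z$, so $A_{u_B}=0$. The number of other blocks is at most
\[
\sum_{B\in\mathcal P}\varphi(B)=\varphi(\{1,\dots,d\})\le6h .
\]
The linear map $s\mapsto A_s$ therefore takes at most $2^{6h}$ values on $K'$.

The matrix $M'_s$ depends on $s$ only through $A_s$. Lemma~\ref{lem:sample}(b), applied with threshold one, shows that some nonzero value of $A_s$ gives $M'_s=0$ with probability at most $2^{6h}\cdot6\cdot2^{-k_2}\le2^{12h-k_2}$. Otherwise $K''$ is exactly the span of the component indicators, and step 4 is correct.

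In total, the second batch fails with probability at most $(n^2+n+1)2^{12h-k_2}\le\delta/2$.
\end{proof}

The circuit acts identically on all nodes. Relabelling its outcomes by a uniformly random permutation before step 1, and undoing this afterwards, makes the whole classifier permutation-invariant. On every graph its score has the correct sign and absolute value at least $1-2\delta$.

\begin{corollary}
With two additional copies, the same algorithm finds the finest tensor product decomposition, over sets of qubits, of any $n$-qubit stabilizer state.
\end{corollary}

\begin{proof}
Bell samples of a stabilizer state are uniform on a coset of its unsigned stabilizer group \cite{montanaro}. Subtracting one extra sample from all others gives independent uniform stabilizers. Equation \eqref{eq:M} uses only the bits that record whether two samples anticommute on a given qubit. Local Clifford gates preserve these bits and the product structure, and they map any stabilizer state to a graph state \cite{nest}.
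\end{proof}

\section{Edge case testing}\label{sec:edge}

We now construct edge cases that apply to all networks at once. Put nodes $1$ and $2$ on opposite sides of a cut, and assign each other node to a side by a fair coin. Within each side, include each edge independently with probability $1/2$. Condition on both sides being connected, and call the resulting distribution $\mu$.

A graph $G\sim\mu$ has two components. Adding the bridge $e=\{1,2\}$ gives a connected graph $G+e$.

\begin{theorem}\label{thm:lower}
Fix $0<\varepsilon<1/4$. For all sufficiently large $n$ and all $t\le(1-\varepsilon)\sqrt{2n}$, every $t$-copy network satisfies
\[
\big|\E_{G\sim\mu}[f(G+e)-f(G)]\big|\le2^{-\varepsilon n/2}.
\]
\end{theorem}

In particular, on the even mixture of $G$ and $G+e$, the accuracy of any such classifier is at most $\frac12+\frac14\,2^{-\varepsilon n/2}$. The proof takes the next three paragraphs. All $o(n)$ terms are uniform in $t$.

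\paragraph{Averaged states}
Label the computational basis of $t$ copies by tuples $(x_1,\dots,x_n)$, where $x_i\in\F^t$ lists the bits at node $i$. For $S\subseteq V$, let $\rho_S$ be the average of $(\ket G\bra G)^{\otimes t}$ over all graphs on $S$. Averaging over each edge gives
\begin{equation}\label{eq:gram}
\bra y\rho_S\ket x=2^{-|S|t}\,\mathbf 1\big[x_i\cdot x_j=y_i\cdot y_j\ \ \forall i\ne j\big].
\end{equation}
We compare
\[
\rho=\rho_V\quad\text{and}\quad\nu=\E_S\,\rho_S\otimes\rho_{V\setminus S},
\]
where $S$ is a uniformly random subset of $V$.

Let $\mathcal O=\{a\in\F^{t\times t}:a^Ta=I\}$ and $g=|\mathcal O|$. Each column of $a$ is orthogonal to the earlier ones, which are independent, so $g\le2^{t(t+1)/2}$. Hence
\begin{equation}\label{eq:gamma}
\gamma:=g\,2^{-n}\le2^{-(2\varepsilon-\varepsilon^2)n+o(n)},
\end{equation}
and we may assume $\gamma\le1$. Let $R(a)\ket x=\ket{ax}$ on the register of one node, and put
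\[
\tau_S=2^{-|S|t}\sum_{a\in\mathcal O}R(a)^{\otimes S}.
\]
This is a positive multiple of the projector onto the $\mathcal O$-invariant vectors. Define $\tau=\tau_V$ and $\sigma=\E_S\,\tau_S\otimes\tau_{V\setminus S}$.

\begin{lemma}\label{lem:approx}
Let $\eta=6\cdot2^t(11/12)^n$. Then $\tr\tau\le1+\gamma$ and
\[
\|\nu-\rho\|_1\le4\eta+2\gamma+2\|\sigma-\tau\|_1 .
\]
\end{lemma}

\begin{proof}
Call $(x_i)_{i\in S}$ \emph{rich} if it contains three bases of $\F^t$ on disjoint index sets $I_1,I_2,I_3$. We claim that, for rich $x$, the condition in \eqref{eq:gram} holds exactly when there is an $a\in\mathcal O$ with $y_i=ax_i$ for all $i$. Such an $a$ is unique and clearly implies the condition.

Conversely, assume the condition. For $l=1,2$, let $a_l$ be the linear map with $a_lx_i=y_i$ on $I_l$. The inner products between $I_1$ and $I_2$ give $a_1^Ta_2=I$. For $i\notin I_2$, the inner products with $I_2$ give $a_2^Ty_i=x_i$, so $y_i=a_1x_i$. Likewise $y_i=a_2x_i$ for $i\notin I_1$. The two maps agree on the third basis, so they are equal, and the claim follows.

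Let $Q_S$ project onto the rich tuples. It commutes with $\tau_S$, and the claim says $\rho_SQ_S=\tau_SQ_S$. This operator is Hermitian, so $Q_S$ also commutes with $\rho_S$. It follows that $\rho Q_V$ lies below both $\rho$ and $\tau$ in the operator order. Similarly,
\[
\nu'=\E_S\,\rho_SQ_S\otimes\rho_{V\setminus S}Q_{V\setminus S}
\]
lies below both $\nu$ and $\sigma$.

The trace of $\nu'$ is the probability that a uniform tuple is rich on both sides of a uniform cut. Split each side at random into three groups. A given nonzero vector is orthogonal to all $x_i$ in a given group with probability $(11/12)^n$. So all six groups span $\F^t$ with probability at least $1-\eta$. Thus $\tr\nu'\ge1-\eta$, and also $\tr\rho Q_V\ge1-\eta$. The triangle inequality gives
\begin{align*}
\|\nu-\sigma\|_1&\le2\eta+\tr\sigma-1,\\
\|\rho-\tau\|_1&\le2\eta+\tr\tau-1 .
\end{align*}
Finally, $\tr\tau=\sum_a2^{-n\rk(a-I)}\le1+\gamma$ and $\tr\sigma\le\tr\tau+\|\sigma-\tau\|_1$. Adding the estimates proves the lemma.
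\end{proof}

\paragraph{Hidden cut}
The remaining term reduces to counting quadruples of orthogonal matrices.

\begin{lemma}\label{lem:count}
$\|\sigma-\tau\|_1^2\le2^{o(n)}\big(\gamma+(3/4)^n\big)$.
\end{lemma}

\begin{proof}
The nodes choose their sides independently, so
\[
\sigma-\tau=2^{-nt}\sum_{a\ne b}\Big(\frac{R(a)+R(b)}2\Big)^{\otimes n}.
\]
Both $\sigma$ and $\tau$ are supported on the $\mathcal O$-invariant subspace. Its dimension is $2^{nt}\tr\tau/g\le2^{nt+1}/g$. We have $\tr R(a)^\dagger R(c)=2^{t-\rk(a-c)}$. The Cauchy--Schwarz inequality on that subspace therefore gives
\[
\|\sigma-\tau\|_1^2\le\frac2g\sum_{a\ne b,\ c\ne d}\theta(a,b,c,d)^n,
\]
where
\[
\theta(a,b,c,d)=\frac14\sum_{u\in\{a,b\}}\ \sum_{w\in\{c,d\}}2^{-\rk(u-w)} .
\]
Since $c\ne d$, each inner sum is at most $3/2$, and so $\theta\le3/4$.

Put $L=\lceil n^{1/4}\rceil$ and call a pair $(u,w)$ \emph{close} if $\rk(u-w)\le L$. A matrix of rank at most $L$ is the product of a $t\times L$ and an $L\times t$ matrix. Each $u$ is thus close to at most $N=2^{2tL}=2^{o(n)}$ matrices.

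The four pairs in $\theta$ form a cycle, and any $j\le3$ of them form a forest with $4-j$ trees. Hence at most $\binom4jg^{4-j}N^j$ quadruples have at least $j$ close pairs. If exactly $j$ pairs are close, then $\theta\le j/4+2^{-L}$. Separating the cases $j=0$, $1$, $2$ and $j\ge3$ yields
\begin{align*}
\frac1g\sum\theta^n\le{}&g^32^{-Ln}+4g^2N\big(\tfrac14+2^{-L}\big)^n\\
&+6gN^2\big(\tfrac12+2^{-L}\big)^n+4N^3\big(\tfrac34\big)^n .
\end{align*}
Because $g=\gamma2^n$, $\gamma\le1$ and $L\to\infty$, each of the first three terms is at most $2^{o(n)}\gamma$.
\end{proof}

\paragraph{Adding the bridge}
Lemmas~\ref{lem:approx} and~\ref{lem:count} and equation \eqref{eq:gamma} give
\begin{equation}\label{eq:final}
\|\nu-\rho\|_1\le2^{o(n)}\Big((11/12)^n+2^{-(\varepsilon-\varepsilon^2/2)n}\Big).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Write $\nu=(\nu_0+\nu_1)/2$, where nodes $1$ and $2$ are on the same side in $\nu_0$ and on opposite sides in $\nu_1$. The unitary $U=\mathrm{CZ}_{12}^{\otimes t}$ toggles the edge $e$. It fixes $\rho$ and $\nu_0$, in which that edge is already a fair coin. Therefore
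\[
\|U\nu_1U-\nu_1\|_1=2\|U\nu U-\nu\|_1\le4\|\nu-\rho\|_1 .
\]
This bounds the mean of $f(G+e)-f(G)$ before we condition on connected sides.

Two nodes on the same side lack a common neighbour with probability at most $(7/8)^{n-4}$. So some side is disconnected with probability $\beta\le n^2(7/8)^{n-4}$. Since $|f|\le1$, the mean under $\mu$ has absolute value at most
\[
\frac{4\|\nu-\rho\|_1+2\beta}{1-\beta}.
\]
The exponents $\log(12/11)>1/8$, $\log(8/7)$ and $\varepsilon-\varepsilon^2/2$ all exceed $\varepsilon/2$. The theorem now follows from \eqref{eq:final}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bound is Theorem~\ref{thm:upper}. A classifier with error at most $1/3$ has $f(G+e)-f(G)\ge2/3$ on the support of $\mu$. By Theorem~\ref{thm:lower}, it needs $t\ge(\sqrt2-o(1))\sqrt n$, and it needs $t\ge1$ for every $n\ge2$.

Furthermore, $\langle G|G+e\rangle=1/2$. Helstrom's bound \cite{helstrom} for such a pair gives
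\[
\delta\ge\tfrac12\big(1-\sqrt{1-4^{-t}}\big)\ge4^{-t-1}.
\]
Thus $t\ge\frac12\log(1/\delta)-1$, and the two lower bounds combine to give the claim.
\end{proof}

\paragraph{Accuracy}
For a single copy the effect appears at moderate sizes. Mansky et al.~\cite{mansky} treat scores of absolute value below $0.01$ as undecided.

\begin{proposition}
Let $n\ge28$ be even. For every single-copy network there is a disconnected graph $G$, with a connected extension $G+e$, such that
\[
f(G+e)-f(G)\le10\,n\,2^{-n/2}<0.02 .
\]
At least one of the two graphs is therefore misclassified or undecided.
\end{proposition}

\begin{proof}
Put $m=n/2$ and $z=m2^{-m}$. Fix two halves and an edge $e$ between them, and draw a uniformly random graph on each half.

For $t=1$ and $|S|=m$, equation \eqref{eq:gram} shows that $2^m\rho_S-I$ vanishes outside the $m+1$ strings of weight at most one. On those strings it is the all-ones matrix minus the identity, which has trace norm $2m$. The averaged state of $G$ is thus within $4z$ of the maximally mixed state in trace norm. The latter is fixed by $\mathrm{CZ}_e$, so $\E[f(G+e)-f(G)]\le8z$.

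A given half is disconnected with probability at most
\[
\sum_{1\le j\le m/2}\binom mj2^{-j(m-j)}\le2.5z .
\]
Indeed, for $m\ge14$ the first term is $2z$, the second is below $0.01z$, and the rest sum to at most $\sum_{j\ge3}(m2^{-m/2})^j/j!<0.4z$. Conditioned on both halves being connected, the mean is at most $18z/(1-5z)<20z$. Some graph has a value no larger than this mean.
\end{proof}

\paragraph{Isolated nodes}
Random test data can hide this difficulty. Measure all qubits of $\ket G$ in the $X$ basis. An isolated node always returns $+1$, while any other node returns a fair coin. Hence $\lceil\log(n/\delta)\rceil$ copies decide, with error at most $\delta$, whether an isolated node exists.

For any sequence of edge probabilities, an Erd\H os--R\'enyi graph is connected or has an isolated node with probability $1-o(1)$ \cite{er}. The rule ``connected unless a node is isolated'' is therefore a surrogate with accuracy $1-\delta-o(1)$ on such data. It also gives the right label to six of the seven graphs in \cite{mansky}. The exception is the pair of disjoint four-node cliques, which both symmetric circuits are reported to misclassify. Those tests thus refute edge counting but give little evidence against this second surrogate. The pairs from $\mu$ do test it, since for large $n$ they almost never contain an isolated node.

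\section{Discussion}

We have shown that connectedness of an arbitrary graph state can be decided with $\Theta(\sqrt n)$ copies and no fewer. This is quadratically less than learning the graph, and it is below the lower bound for locating a cut in a general state. The optimal order is reached by a symmetric circuit without trainable parameters. For single-copy networks, better training cannot remove all wrong or undecided edge cases as the graphs grow.

The results have limits. The leading constant is only known to lie between $\sqrt2$ and $15$, and at eight nodes it is cheaper to learn the graph than to run our classifier. The lower bound controls the size of the score, so it does not exclude a correct sign of exponentially small magnitude. We also assume noiseless copies of the embedded state. Networks that apply the encoding gates again to other input states are not covered.

\end{document}
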